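\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\rmd}{\mathrm{d}}
\title{A spacelike symmetry is enough to make a spacetime holed}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Krasnikov showed that Geroch's postulate of ``hole-freeness'' excludes the Minkowski plane. I show that it excludes every strongly causal spacetime of dimension $n\ge3$ with a local spacelike Killing field, and every asymptotically flat spacetime. In both cases the domain of dependence gains a whole open set. Some symmetry or asymptotic assumption is needed, because generic conformal perturbations of the closed Friedmann universe do obey the postulate. Finally, if the domain of dependence of an acausal hypersurface is defined with continuous causal curves instead of timelike ones, then geodesically complete spacetimes and inextendible causally simple spacetimes have no holes. This holds without the requirement, made in the earlier repairs of the postulate, that the image of the hypersurface be achronal.
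\end{abstract}

\section{Introduction}

Take a spacelike disc in the Minkowski space and delete its centre. The domain of dependence of the disc loses its part in the future of the deleted point, since a world line can now slip through the puncture. Suppose, however, that the punctured disc is part of a larger initial hypersurface, and that a neighbourhood of that hypersurface is transplanted into another spacetime, where its remote parts form an infinite stack of thin screens under the puncture. Then no world line gets through, and the lost region is ``predicted'' again, although no data have been added. Geroch \cite{Ger} proposed to admit only those spacetimes in which a domain of dependence cannot be enlarged by a transplantation. I use his condition in the form given to it by Krasnikov \cite{Kra}.

\paragraph{Definition.} A point $p$ belongs to $D^+(S)$ if all past-inextendible timelike curves starting from $p$ meet $S$. A spacetime $M$ is \emph{hole-free} if
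\begin{equation}\label{free}
D^+(\pi(S))=\pi(D^+(S))
\end{equation}
whenever $S\subset M$ is an achronal hypersurface and $\pi$ is an isometric embedding of an open neighbourhood $U$ of $D^+(S)$ into a spacetime $M'$. Otherwise $M$ is \emph{holed}. The points of $D^+(\pi(S))\setminus\pi(D^+(S))$ will be called \emph{gained}.

\medskip

Manchak \cite{Man09} found a holed spacetime that is inextendible and globally hyperbolic. Krasnikov \cite{Kra} then proved that the Minkowski plane itself is holed. He cuts infinitely many pieces from a neighbourhood of an unbounded domain of dependence and lets their translates accumulate on a null segment, which is thereby gained. The argument uses flatness and an infinite amount of room, so it leaves open which other spacetimes are holed, and whether any reasonable one is not.

The later work that I know of changes the definition instead \cite{Man09,Min,Man14}. Minguzzi \cite{Min} proved, for his version, that an inextendible spacetime is hole-free if it is causally simple, or timelike or null geodesically complete. All these versions require $\pi(S)$ to be achronal or acausal. Krasnikov had objected to such a requirement: it makes the existence of a point depend on the past of $S$, which is what the postulate was meant to avoid.

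In this paper no condition is put on $\pi(S)$. Propositions 1 and 2 extend Krasnikov's result to large classes of curved spacetimes. They also show that taking interiors in \eqref{free} does not help. Proposition 3 shows that the result cannot be extended to all globally hyperbolic spacetimes. Proposition 4 identifies the feature of the definition that is responsible for the holes.

\paragraph{Remarks on terminology.} 1) Spacetimes are smooth, connected, Hausdorff and time-oriented, and embeddings preserve the dimension $n$ and the time orientation. Timelike and causal curves are continuous ones, in the sense of \cite[\S6.2]{HE}. The proofs of Propositions 1 and 2 apply equally if only piecewise smooth curves are admitted. I write $D_c^+(S)$ for the set obtained by putting ``causal'' for ``timelike'' in the Definition; this is the domain of dependence of \cite{HE}.

2) A hypersurface is an embedded topological submanifold of codimension one without boundary. As in \cite{Ger,Kra}, it need not be a closed set. Unlike Krasnikov's hyperbola, the hypersurfaces in Propositions 1 and 2 are not closed. In Proposition 1 this is unavoidable. In the Einstein static universe a closed achronal hypersurface has $D^+(S)=S\cup I^+(S)$, and by completeness every broken timelike geodesic issuing to the future from $\pi(S)$ stays in $\pi(D^+(S))$.

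3) I call $M$ \emph{asymptotically flat} if it has an acausal hypersurface $\Sigma$ and charts $\iota_j\colon[-10,10]^n\to M$, $j=1,2,\dots$, with disjoint images, such that $\iota_j(\{t=0\})\subset\Sigma$ and $\iota_j^*g$ tends, with all derivatives, to the Minkowski metric $\eta$. It suffices that the metric tend to $\eta$ in this way in a slab of fixed thickness around one end of an acausal slice. No decay rate and no field equations are assumed.

\paragraph{Proposition 1.} \emph{Let $n\ge3$, let $M$ be strongly causal at a point $o$, and let a neighbourhood of $o$ carry a spacelike Killing field. Then $M$ is holed. Moreover, $S$ can be chosen smooth, spacelike, acausal, connected and contained in any given neighbourhood of $o$, and $M'$ can be chosen stably causal and locally isometric to $M$, in such a way that a nonempty open set is gained.}

\medskip

Thus the Schwarzschild, Kerr, Friedmann and de Sitter spacetimes are holed. Requiring $M'$ to satisfy the same local geometric conditions as $M$, such as the vacuum equations or an energy condition, does not save them. Some causality assumption is necessary: the G\"odel universe has no nonempty achronal sets and is hole-free by default.

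\paragraph{Proposition 2.} \emph{Every asymptotically flat spacetime, $n\ge2$, is holed. A nonempty open set is gained for a spacelike acausal $S$ (with infinitely many components) and a globally hyperbolic $M'$. If $M$ is the Minkowski space, one can take $M'=M$.}

\paragraph{Proposition 3.} \emph{(a) If finitely many scalar polynomial curvature invariants define a proper embedding $I\colon M\to\mathbb R^m$, then $M$ is hole-free.}

\emph{(b) If the scalar curvature of $(M,g)$ is a proper function, then $(M,e^{2\omega}g)$ is hole-free for a residual set of functions $\omega$ in a neighbourhood of zero in the Whitney $C^\infty$ topology.}

\medskip

In the closed dust-filled Friedmann universe the scalar curvature tends to infinity at both the bang and the crunch, so it is proper. This universe is therefore holed, while its generic small conformal perturbations are hole-free.

\paragraph{Proposition 4.} \emph{Let $M$ be either}
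\begin{itemize}
\item[(a)] \emph{future timelike or future null geodesically complete, or}
\item[(b)] \emph{inextendible and causally simple.}
\end{itemize}
\emph{Then $D_c^+(\pi(S))=\pi(D_c^+(S))$ for every acausal hypersurface $S$ and every isometric embedding $\pi$ of an open neighbourhood of $D_c^+(S)$ into any spacetime.}

\medskip

This is Minguzzi's conclusion \cite[Theorems II.8 and II.10]{Min}, freed from the assumptions that $\pi(S)$ is acausal and that $S$ is edgeless. So, for acausal hypersurfaces, there is a form of the postulate that admits the Minkowski space and is not open to Krasnikov's objection.

\section{Proofs}

Call a past-inextendible timelike curve that starts from $p$ and misses $S$ an \emph{escape} from $p$. For achronal $S$ the closure $\overline S$ is achronal too, and the following facts hold.

\begin{itemize}
\item[(A)] Every point of $D^+(S)\setminus S$ is joined to $S$ by a timelike curve lying in $D^+(S)$. If $r\in D^+(S)$, then $I^-(r)\cap I^+(S)\subset D^+(S)$. Both statements follow by prefixing a timelike segment to a would-be escape.
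\item[(B)] $D^+(S)\cap\overline S=S$, by the achronality of $\overline S$. Also $\overline{D^+(S)}\subset D^+(S)\cup\overline S$, since an escape from a point outside $\overline S$ can be joined from all nearby points.
\item[(C)] $\pi(D^+(S))\subset D^+(\pi(S))$. Indeed, the initial part of an escape from $\pi(p)$ pulls back to a curve that misses $S$. Either it is inextendible in $M$, or it ends at a point outside $U$, from which it can be continued by an escape. The same argument works for $D_c^+$.
\end{itemize}
So the only question is whether any points are gained.

\subsection{Proof of Proposition 1}

As in \cite{Kra}, infinitely many parts of $U$ will be glued into a single chart. Here they are the teeth of a small comb, and they are moved by the Killing flow.

\paragraph{Coordinates.} The local space of orbits of the Killing field $\xi$ is Lorentzian, of dimension $n-1\ge2$. A local solution of the eikonal equation on it gives a function $u$ near $o$ such that $\xi u=0$ and $\ell=-\nabla u$ is null and future-directed. The fields $\ell$ and $\xi$ are independent, commute and annihilate $u$. Hence there are coordinates $(u,v,z)$ centred at $o$, where $z=(x,y)$ and $y\in\mathbb R^{n-3}$, in which $\ell=\partial_v$, $\xi=\partial_x$ and
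\[
g=-2\,\rmd u\,\rmd v+\alpha\,\rmd u^2+2b_i\,\rmd u\,\rmd z^i+c_{ij}\,\rmd z^i\rmd z^j .
\]
The coefficients do not depend on $x$. A linear change of coordinates and a rescaling of $\xi$ give $\alpha=-1$, $b=0$, $c_{ij}=\delta_{ij}$ at $o$. Shrink the chart so that $\alpha$, $b$, $c$ stay within $1/10$ of these values in norm. Then $\partial_u$ is timelike and future-directed.

Put $t=u+v$. A future-directed causal vector has $\dot u\ge0$ and
\[
0.9|\dot z|^2\le2\dot u\dot v+1.1\dot u^2+0.2\dot u|\dot z| ,
\]
whence $0.8|\dot z|^2\le 2\dot u\dot t-0.8\dot u^2$. If $\dot u=0$, the vector is a positive multiple of $\partial_v$. So in every case
\begin{equation}\label{cone}
\dot u\ge0,\qquad \dot t>0,\qquad |\dot z|^2\le4\dot u\dot t .
\end{equation}
By the Cauchy--Schwarz inequality, along any causal curve in the chart
\begin{equation}\label{spread}
|\Delta z|^2\le4\,|\Delta u|\,|\Delta t| .
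\end{equation}

By strong causality, $o$ has a neighbourhood such that causal curves with both ends in it stay in the chart. Multiply all the coordinates by a large constant, so that this neighbourhood (taken as small as we please) contains the box
\[
B=\{|u|,|v|,|x|,|y|\le10\}.
\]
This changes the above expression for $g$ only by a constant factor.

\paragraph{The hypersurface.} Fix a smooth function $\mu\colon\mathbb R\to[0,3]$ equal to $3$ for $x\le1$ and to $0$ for $x\ge2$. For a constant $0<a\le10^{-4}$ put
\[
f(v,x)=-ax^2\bigl(v+\mu(x)\bigr),\qquad F=u-f .
\]
In $B$ we have $|\partial_xf|\le Ca|x|$ with $C$ independent of $a$. By \eqref{cone},
\[
|\partial_xf\,\dot x|\le\dot u/4+4C^2a^2x^2\dot t .
\]
Therefore, if $a$ is fixed small enough, every future-directed causal vector in $B$ satisfies
\begin{equation}\label{F}
\dot F=(1-ax^2)\dot u+ax^2\dot t-\partial_xf\,\dot x\ \ge\ \tfrac12\bigl(\dot u+ax^2\dot t\,\bigr).
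\end{equation}

Put $\sigma_0=3$ and, for $k\ge1$, $\sigma_k=10^{-k}$ and $\epsilon_k=a\sigma_k^2$. Let $\Omega$ be the open connected set in the $(v,z)$-space formed by the following parts, in all of which $|y|<1$:
\[
\begin{array}{lll}
\text{the spine:}& -2<v<-1, & 0<x<4;\\
\text{the teeth:}& -2<v<10\epsilon_k, & |x-\sigma_k|<\sigma_k/2\quad(k\ge1);\\
\text{the plate:}& -2<v<1, & |x-3|<1,\quad (v,x)\ne(0,3).
\end{array}
\]
Let $S$ be the graph $u=f$ over $\Omega$. It is smooth and connected, and by \eqref{F} it is spacelike.

A causal curve joining two points of $S$ stays in the chart. It has $|\Delta u|\le1/50$ and $|\Delta t|\le4$, so by \eqref{cone} and \eqref{spread} it stays in $B$. By \eqref{F}, $F$ is nondecreasing along it and strictly increasing near its ends, which is impossible. Thus $S$ is acausal.

\paragraph{Its domain of dependence.} I claim that
\begin{equation}\label{D}
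D^+(S)\subset\{(v,z)\in\Omega,\ \ f(v,x)\le u\le f(-2,x)\}.
\end{equation}
The right-hand side has compact closure in the interior of $B$, so by (A) it suffices to consider points $p\in B$. A past-directed causal curve that has reached the face $u=-10$ of $B$ cannot go on to meet $S$, because it would have to stay in the chart, where $u$ is monotone.

If $(v,z)\notin\Omega$ or $u<f$ at $p$, then the $u$-line from $p$ to that face is the beginning of an escape. Suppose that $(v,z)\in\Omega$ and $u>f(-2,x)$. Go from $p$, at fixed $z$, along the straight segment to the point with coordinates $(u-\delta,-2)$, and then along the $u$-line. The segment is timelike, because its direction is a combination of $-\partial_u$ and $-\partial_v$ with positive coefficients. For small $\delta>0$ it misses $S$, because $f$ decreases with $v$. This proves \eqref{D}.

In particular, over the $k$th tooth the points of $D^+(S)$ have
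\begin{equation}\label{slab}
-9\epsilon_k<u<-\epsilon_k/4 .
\end{equation}

\paragraph{The spacetime $M'$.} Consider the sets
\[
Z_k=\{-10\epsilon_k<u<-\epsilon_k/5,\ \ v<10\epsilon_k,\ \ |x|<\sigma_k/2\},\qquad k\ge1 .
\]
They are disjoint, since $\epsilon_{k+1}=\epsilon_k/100$. Let $Z$ be the closure of their union. The translate of $F$ from the plate to the origin is
\[
F_0=u+a(x+3)^2v\qquad(|x|<1).
\]
On $\overline{Z_k}$ we have $F_0\le-\epsilon_k/5+160a\epsilon_k<0$. The remaining points of $Z$ have $u=x=0$ and $v\le0$. Hence
\begin{equation}\label{below}
F_0<0\quad\text{on }Z\setminus\Gamma,\qquad\text{where }\Gamma=\{u=v=x=0\}.
\end{equation}

For $v\ge-1$ the set $\Omega$ splits into disjoint, relatively open parts: the teeth and the plate. From the cylinder $\{|u|<1,\ (v,z)\in\Omega\}$ delete the following points with $v\ge-1$:
\begin{itemize}
\item over the $k$th tooth, those with $u\notin(-10\epsilon_k,-\epsilon_k/5)$;
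\item over the plate, those which the translation $x\mapsto x-3$ takes into $Z$.
\end{itemize}
The deleted set is relatively closed. By \eqref{D}, \eqref{slab} and \eqref{below} it misses $D^+(S)$, which is connected by (A). Let $U$ be the component of the remainder that contains $D^+(S)$.

Let $R$ be a separate copy of the part $v>-1$ of the interior of $B$, and let $O=U\cap\{v>-1\}$. Define $\Psi\colon O\to R$ to be the translation $x\mapsto x-\sigma_k$ over the $k$th tooth and $x\mapsto x-\sigma_0$ over the plate. This is a local isometry. It is injective, because the teeth go into different sets $Z_k$ and the plate goes into the complement of $Z$.

The graph of $\Psi$ is closed in $U\times R$. Indeed, if $(q_j,\Psi(q_j))\to(q,r)$, then $v(q)=v(r)>-1$, so $q\in O$ and $r=\Psi(q)$. Consequently
\[
M'=U\cup_\Psi R
\]
is Hausdorff. It is a spacetime locally isometric to $M$, and the natural map $\pi\colon U\to M'$ is an isometric embedding. The function $t$ is preserved by $\Psi$ and has a timelike gradient, so $M'$ is stably causal.

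\paragraph{The gained set.} First, every past-directed timelike curve from a point of $\Gamma\cap R$ with $|y|<1$ meets $\pi(S)$. Take an initial segment of the curve that lies in $R$ and has $t>-1/2$ and $|y|<1$. The function $u$ strictly decreases along it, so for large $k$ the segment reaches $u=-9\epsilon_k$. Until then, by \eqref{spread},
\[
x^2\le18\epsilon_k<\sigma_k^2/4,\qquad -1/2<v=t-u\le9\epsilon_k .
\]
So the curve stays over the translated $k$th tooth while $u$ falls from $0$ to $-9\epsilon_k$. Over that tooth $\pi(S)$ is the graph of a continuous function with values in $(-9\epsilon_k,0)$. The curve must cross this graph.

Now let $r$ lie in the local chronological future of the origin of $R$, close to the origin. Every past-inextendible timelike curve from $r$ crosses the spacelike hypersurface $F_0=0$ near the origin. The crossing point lies either in $\pi(S)$ or in $\Gamma$, and in the latter case the curve meets $\pi(S)$ later. Hence $r\in D^+(\pi(S))$.

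On the other hand, $F_0(r)>0$, so $r\notin Z$. If $r=\pi(q)$, then $q$ lies over the plate, in the chronological future of the point $u=v=0$, $x=3$, $y=0$. That point belongs to $\overline S\setminus S$, and a timelike curve from $q$ through it is an escape. So $r\notin\pi(D^+(S))$. The points $r$ under consideration form an open set, and all of them are gained. \hfill$\square$

\subsection{Proof of Proposition 2}

Denote the coordinates in $[-10,10]^n$ by $(t,\mathbf x)$, $\mathbf x=(x,y)$, and let $\Lambda=\{|\mathbf x|+2|t|<9\}$. Discarding finitely many charts, we may assume that causal vectors obey $|\dot{\mathbf x}|<2|\dot t|$ in each chart. An inextendible causal curve through a point of $\iota_j(\Lambda)$ then runs from that point to $\Sigma$ within $\iota_j(\Lambda)$. It meets $\Sigma$ only once. Hence the sets $\iota_j(\Lambda)$ are causally convex, and no causal curve joins two of them.

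Put $u=t-x$, $w=t+x$, $\epsilon_k=10^{-k}$, and consider two families of flat spacelike screens, all with $|y|<1$:
\[
\{u=-\epsilon_k(2+w),\ |w|<1\},\qquad \{w=-\epsilon_k(2+u),\ \epsilon_k<u<1\}.
\]
Their future domains of dependence with respect to $\eta$ lie, respectively, in the compact boxes (with $|y|\le1$)
\[
\{-3\epsilon_k\le u\le-\epsilon_k,\ |w|\le1\},\qquad
\{-3\epsilon_k\le w\le-\epsilon_k,\ \epsilon_k\le u\le1\},
\]
which are pairwise disjoint. Enumerate all the screens as $P_1,P_2,\dots$. Choose an open neighbourhood $N_i$ of the $i$th box and a smooth function $\chi_i$ equal to $1$ on $N_i$. The supports of the $\chi_i$ are to be disjoint compact subsets of $\Lambda$, lying in $\{u<0\}$ for the first family and in $\{u>0,\ w<0\}$ for the second.

For a metric close enough to $\eta$ on $\Lambda$, the screen $P_i$ is spacelike and acausal, as comparison with a flat metric with slightly wider cones shows. Comparison with a flat metric with slightly narrower cones shows that its future domain of dependence in $\Lambda$ lies in $N_i$. Fix a small $\delta>0$. Choose distinct indices $j(i)$ so large that $\iota_{j(i)}^*g$ has these properties and that
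\[
h_i=\chi_i\,\bigl(\iota_{j(i)}^*g-\eta\bigr)
\]
has $C^i$ norm less than $2^{-i}\delta$. Put
\[
S=\bigcup_i\iota_{j(i)}(P_i),\qquad U=\bigcup_i\iota_{j(i)}(N_i),\qquad
M'=\Bigl(\mathbb R^n,\ \eta+\sum_ih_i\Bigr).
\]
By the first paragraph and (A), $S$ is acausal and $D^+(S)\subset U$. The metric of $M'$ is smooth and uniformly close to $\eta$, so $M'$ is globally hyperbolic. The inverses of the charts define an isometric embedding $\pi\colon U\to M'$. If $M$ is the Minkowski space and the charts are translations, all the $h_i$ vanish.

The quadrant $Q=\{u>0,\ w>0\}$ is flat and disjoint from $\pi(U)$. A past-inextendible timelike curve from a point of $Q$ near the origin leaves $Q$ at a point $b$ near the origin. This point lies on $\{u=0\}$ or on $\{w=0,\ u>0\}$. On both hypersurfaces the metric equals $\eta$, so they are null, and the curve passes at once into $u<0$ or into $w<0$, respectively. The screens of the corresponding family converge to the hypersurface near $b$ from that side. By the intermediate value theorem the curve crosses them for all large $k$. Thus all points of $Q$ near the origin are gained. \hfill$\square$

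\subsection{Proof of Proposition 3}

\paragraph{Part (a).} The invariants serve as intrinsic labels of points, an idea that goes back to Komar \cite{Kom}. Let $S$, $U$, $\pi$ be as in the Definition. By (B) we may remove the closed set $\overline S\setminus S$ from $U$. Then $S$ is closed and edgeless in $U$. By the argument for (C), its future domain of dependence in $U$ is still $D^+(S)$.

Let $I'\colon M'\to\mathbb R^m$ be given by the same invariants as $I$, so that $I'\circ\pi=I$. Since $I(M)$ is closed, $I'$ maps $X=\overline{\pi(U)}$ into $I(M)$. Compose $I'$ with the retraction of a tubular neighbourhood onto $I(M)$, and then with $I^{-1}$. This gives a smooth map $\phi$ from a neighbourhood of $X$ to $M$, with $\phi\circ\pi=\mathrm{id}$. By continuity, $\rmd\phi$ is an isometry preserving the time orientation at each point of $X$.

Fix a past-directed timelike vector field $T$ on $M'$. The open set $N$ on which $\phi$ is defined and $\rmd\phi(T)$ is past-directed and timelike contains $X$. I shall construct an escape from an arbitrary point $p'\notin\pi(D^+(S))$.

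Let $\gamma(s)$, $s\ge0$, be the maximal integral curve of $T$ from $p'$. If it misses $\pi(S)$, it is an escape. Otherwise there is a first moment $s_1$ at which it meets $\pi(S)$. Indeed, such moments cannot accumulate, because $\phi\circ\gamma$ is timelike while $\gamma$ is in $N$. Put
\[
s_0=\inf\{s\le s_1\colon\ \gamma([s,s_1])\subset\pi(D^+(S))\},\qquad h=\phi(\gamma(s_0)).
\]
Either $h\in S$, or $h\in I^+(S)\cap\overline{D^+(S)}$. So $h\in D^+(S)$ by (B), and by continuity $\gamma(s_0)=\pi(h)$. In particular $s_0>0$. By (A) and the definition of $s_0$, no point of $D^+(S)$ lies in $I^+(h)$. Thus $h$ is on the future Cauchy horizon of $S$ in $U$.

Since $S$ is closed and edgeless in $U$, the horizon has a null generator $\lambda\subset D^+(S)$ that starts from $h$ and is past-inextendible in $U$ \cite[Theorem 5.12]{Pen}. Choose $s_*<s_0$ with $\gamma([s_*,s_0])\subset\pi(U)$. The standard construction of \cite[Lemma 8.1.4]{Wald} gives a past-directed timelike curve $\beta$ in $U$ that starts from $\pi^{-1}(\gamma(s_*))$, lies in the chronological future of $\lambda$ in $U$, and is asymptotic to $\lambda$ in a prescribed Riemannian metric. For the latter take the pull-back of a Riemannian metric on $M'$. Being in the future of the horizon, $\beta$ misses $D^+(S)$.

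Follow $\gamma$ up to $s_*$ and then follow $\pi\circ\beta$. If this curve is past-inextendible, it is an escape. Otherwise it has a past endpoint $e'\in X$, which is also the endpoint of $\pi\circ\lambda$. Then $e'\notin\pi(U)$, and $e=\phi(e')$ is the endpoint of $\lambda$ in $M$. So $e\notin U$, and $e\in\overline S$ by (B). By achronality $I^-(e)$ misses $D^+(S)$. It follows that
\begin{equation}\label{leave}
\text{the integral curve of $T$ from $e'$ must leave $N$ before it meets $\pi(D^+(S))$.}
\end{equation}

Now repeat the construction with $e'$ in place of $p'$. Either it stops with an escape, or it yields a timelike curve that misses $\pi(S)$ and passes through points $e'_1,e'_2,\ldots\in X$. By \eqref{leave}, this curve leaves $N$ between any two consecutive points $e'_j$. A past endpoint of the curve would lie in $X$, so a whole tail of the curve would lie in $N$, which is impossible. The curve is therefore an escape, and no point is gained.

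\paragraph{Part (b).} Let $\mathcal R$ and $\Box$ be the scalar curvature and the wave operator of $e^{2\omega}g$, and take
\[
I=(\mathcal R,\ \Box\mathcal R,\ \dots,\ \Box^{2n}\mathcal R),\qquad m=2n+1 .
\]
For $\omega$ in a Whitney neighbourhood of zero, $\mathcal R$ differs from the scalar curvature of $g$ by less than $1$. So $I$ is proper.

The quantity $\Box^j\mathcal R$ depends on the derivatives of $\omega$ of order at most $2j+2$. Its top-order term is
\[
-2(n-1)e^{-(2j+2)\omega}\,\Box_g^{\,j+1}\omega .
\]
At a given point, then, the derivatives of order $2j+2$ can give $\Box^j\mathcal R$ any value, and those of order $2j+3$ can give its differential any value. (The map in the second statement is dual to the multiplication of linear forms by the nonzero polynomial $(g^{\mu\nu}k_\mu k_\nu)^{j+1}$, which is injective.) The dependence is triangular in the order of the derivatives. Hence the map from the $(4n+3)$-jets of $\omega$ to the $1$-jets of $I$ is a submersion.

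The condition $\operatorname{rank}\rmd I<n$ thus defines a finite union of submanifolds of codimension at least $n+2$ in the jet space. The condition $I(p)=I(q)$, $p\neq q$, defines a submanifold of codimension $2n+1$ in the space of pairs of jets. By the jet and multijet transversality theorems \cite[Chapter II, \S4]{GG}, a residual set of functions $\omega$ avoids both conditions. For these functions $I$ is a proper injective immersion, and part (a) applies. \hfill$\square$

\subsection{Proof of Proposition 4}

The use of the ``tips'' defined below, and of causal simplicity to exclude them, follows Minguzzi \cite{Min}. He finds such points with the help of the acausality of $\pi(S)$. Step 1, which is in the spirit of Nagumo's viability theorem, does without it.

For an acausal hypersurface, the full causal domain of dependence is open, causally convex and globally hyperbolic \cite[Chapter 14]{ON}. The same is then true of its part in $I^+(S)$, which is
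\[
K=D_c^+(S)\setminus S .
\]
Put $W=\pi(K)$. A past-directed causal curve arriving at $\pi(S)$ lies in $W$ just before it arrives.

The local arguments take place in a convex normal neighbourhood $V\subset M'$ with a time coordinate $\tau$. Write $I_V^\pm$, $J_V^\pm$ for the causal relations in $V$, and recall that $J_V^\pm$ is a closed relation. Put
\[
C(z,c)=J_V^-(z)\cap\{\tau\ge c\},
\]
where $c<\tau(z)$ is always so close to $\tau(z)$ that this cone is compact. Call $x\notin W$ a \emph{tip} if $C(x,c)\setminus\{x\}\subset W$ for some such $V$, $\tau$, $c$. Evidently:
\begin{itemize}
\item[($*$)] a point at which $\tau$ attains its minimum on the compact set $C(z,c)\setminus W$ either has $\tau=c$ or is a tip.
\end{itemize}

\paragraph{Step 1: if a point is gained, there is a tip.} Suppose there are no tips. Let $z\notin W$, and divide $[c,\tau(z)]$ into equal parts. Applying ($*$) repeatedly, we obtain a broken causal geodesic from $z$ to $\{\tau=c\}$ with a vertex outside $W$ on each dividing level. As the division is refined, these curves, parametrized by $\tau$, remain uniformly Lipschitz. A subsequence converges to a continuous causal curve, which lies in the closed set $M'\setminus W$.

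So a past-directed causal curve in $M'\setminus W$ starts from each point of that set. By Zorn's lemma it has a maximal prolongation in $M'\setminus W$. This has no past endpoint, since it could be continued from there. It misses $W$ and hence, unless it starts on $\pi(S)$, it misses $\pi(S)$. Therefore no point is gained.

\paragraph{Step 2: geodesics ending at a tip.} Let $\nu'\colon[0,1]\to M'$ be a short future-directed causal geodesic ending at a tip $x$. I claim that $\nu=\pi^{-1}\circ\nu'|_{[0,1)}$ has no future endpoint in $M$.

Suppose it has an endpoint $p$. Then it extends to $p$ as a geodesic, and parallel transport along $\nu'$ and $\nu$ carries $\rmd\pi^{-1}$ to a linear isometry $A\colon T_xM'\to T_pM$. Let $Y\ne0$ be a small past-directed causal vector at $x$, and let $Y_s$ be its parallel translate to $\nu'(s)$. For $s$ near $1$, the geodesic segment generated by $Y_s$ lies in $C(x,c)\setminus\{x\}\subset W$. So $\pi^{-1}(\exp Y_s)=\exp(\rmd\pi^{-1}Y_s)$, and in the limit $s\to1$
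\[
\exp_p(AY)=\pi^{-1}(\exp_xY)\in K .
\]
Hence every past-directed causal curve from $p$ enters $K$ at once, and $p\in D_c^+(S)$. Since $p\in I^+(S)$, it follows that $p\in K$. Then $x=\pi(p)\in W$, a contradiction.

A tip therefore yields both timelike and null future-incomplete geodesics in $M$. This settles case (a).

\paragraph{Step 3: case (b).} Let $x$ be a tip. Choose $q\in I_V^+(x)$ so close to $x$ that $C(q,c)$ is compact and its base $E'=J_V^-(q)\cap\{\tau=c\}$ lies in $W$. Put
\[
L=I_V^-(q)\cap\{\tau>c\},\qquad G=\{z\in L\colon\ C(z,c)\subset W\}.
\]
The set $L$ is open and connected. The set $G$ is open, contains $I_V^-(x)\cap L$ and does not contain $x$. If the graph of $\pi^{-1}|_G$ were closed in $L\times M$, gluing $L$ to $M$ along $G$ would give a proper extension of $M$. Since $M$ is inextendible, there are points $z_j\in G$ with
\[
z_j\to z\in L\setminus G,\qquad r_j=\pi^{-1}(z_j)\to r\in M .
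\]

The base of $C(z,c)$ lies in $W$, so by ($*$) this cone contains a tip $z_0$ with $\tau(z_0)>c$. Every point of $I_V^-(z)\cap\{\tau>c\}$ lies in $C(z_j,c)\subset W$ for large $j$. Hence $z_0\notin I_V^-(z)$, and $z_0$ lies on a null geodesic of $V$ that ends at $z$ (any one, if $z_0=z$). Let $\nu'$ be a short portion of this geodesic just before $z_0$, and let $\nu=\pi^{-1}\circ\nu'$. By Step 2, $\nu$ is future-inextendible in $M$.

Put $E=\pi^{-1}(E')$. The set $J^+(\nu(0))\cap J^-(E)$ is a compact subset of $K$. It cannot contain the whole of $\nu$, because $z_0\notin W$. Shortening $\nu$, we may therefore assume that
\begin{equation}\label{E}
\nu(0)\notin J^-(E).
\end{equation}

If $y'\in I_V^-(z)\cap\{\tau>c\}$, then for large $j$ it is joined to $z_j$ by a causal curve in $W$, so $r_j\in J^+(\pi^{-1}(y'))$. Each $\nu'(s)$ is a limit of such points $y'$. The sets $J^\pm$ are closed in $M$, so $\nu(s)\in J^-(r)$ for all $s$.

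It follows that $\nu(0)\in I^-(r)$. Otherwise the causal curve from $\nu(0)$ through $\nu(s)$ to $r$ would be an unbroken null geodesic. Then $r$ would lie on the inextendible geodesic $\nu$, and the later points of $\nu$, being in $J^-(r)$, would violate causality.

Choose $y\in K\cap I^+(\nu(0))\cap I^-(r)$ so close to $\nu(0)$ that $\pi(y)\in I_V^+(\nu'(0))$. For large $j$ there is a past-directed timelike curve from $r_j$ to $y$, and it lies in $K$ by causal convexity. Its image under $\pi$ starts from $z_j$ and can leave $C(z_j,c)$ only through the base, which is contained in $E'$. This is excluded by \eqref{E}. So $\pi(y)\in J_V^-(z_j)$, and in the limit $\pi(y)\in J_V^-(z)$. But then $\nu'(0)\in I_V^-(z)$, which is impossible for two points joined by a null geodesic in a convex normal neighbourhood.

Thus there are no tips, and by Step 1 no point is gained. \hfill$\square$

\end{document}
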